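\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\ann}{ann}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\KK}{\mathbb K}
\newcommand{\LL}{\mathbb L}
\newcommand{\mm}{\mathfrak m}
\newcommand{\pp}{\mathfrak p}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
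\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\sExt}{\mathcal Ext}
\newcommand{\RG}{\mathbf R\Gamma}

\title{Residual Intersections and the Hodge Filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Residual intersections are known to be Cohen-Macaulay only under strong
hypotheses on the ideal. We show that over $\CC$ there is a topological reason
for this. If an ideal of pure codimension $g$ in a regular local ring of
dimension $d>g$ has, for each $s$, even one $s$-residual intersection satisfying
$S_2$, then its cohomological dimension is at most $g+(d-g-1)/3$. For a smooth
projective variety we find its primitive cohomology, with the Hodge filtration,
inside the local cohomology of its residual intersections. This explains the
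depths computed by Eisenbud and Ulrich for $2\times n$ matrices, and extends
their formula to the $2\times2$ minors of matrices of any size.
\end{abstract}

\maketitle

\section*{Introduction}

Let $J=(a_1,\dots,a_s)\subset I$ be ideals in a regular local ring $S$. When
$K=J:I$ has codimension at least $s$ it is called an \emph{$s$-residual
intersection} of $I$, and it is \emph{geometric} when $\codim(I+K)>s$.
Suppose that $I$ is unmixed of codimension $g$. For $s=g$ a proper ideal $K$ of
this kind is a link of $I$, and Peskine and Szpiro \cite{PS} proved that $S/K$
is Cohen-Macaulay exactly when $S/I$ is. The central problem of the subject,
going back to Artin and Nagata \cite{AN}, is to say what happens for $s>g$.

Huneke \cite{Hu} showed that the Cohen-Macaulay property of $S/I$ is then not
enough. Most of the later work provides sufficient conditions, in terms of the
Koszul homology of $I$ \cite{Hu,HVV,HU,Ha,CNT}, the depths of its powers
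\cite{U}, or certain Ext modules of the powers \cite{CEU}. Much less is known
when these conditions fail. Eisenbud and Ulrich \cite{EU} analyzed the ideal of
$2\times2$ minors of a generic $2\times n$ matrix. For $n\le s\le 2n-4$ they
found that the general $s$-residual intersection by quadrics has depth
$2n-3-s$, which is $3$ less than its dimension.

In this paper we show that this is one case of a phenomenon that affects all
ideals over $\CC$. The number $2n-3$ is the cohomological dimension
$$
\cd I=\max\{j\mid H^j_I(S)\ne0\},
$$
and the defect $3$ comes from the extra class in $H^2(\PP^1\times\PP^{n-1})$.
Our main result says that the Hodge filtration on the modules $H^j_I(S)$
obstructs Serre's conditions for residual intersections
(Theorem~\ref{filtered}). It has a consequence in which Hodge theory is no
longer visible: if $d=\dim S>g$, and if for each $s$ some $s$-residual
intersection of $I$ satisfies $S_2$, then
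$$
\cd I\ \le\ g+\frac{d-g-1}{3}
$$
(Theorem~\ref{third}). Equality holds for the minors of a $2\times3$ matrix and
for the $4\times 4$ Pfaffians of a $5\times5$ alternating matrix. Thus a
condition that depends only on the radical of $I$ can rule out good residual
intersections, for every scheme structure and every choice of the $a_i$. There
is no restriction on the singularities of $S/I$. Nor do we need the condition
$G_s$, since the theorems apply to $J:I^\infty$ as well as to $J:I$.

If $I$ is a complete intersection on the punctured spectrum we can locate the
obstruction. In an explicit range of $s$, the nonvanishing of $H^j_I(S)$
forces $H^{j-s}_\mm(S/K)\neq0$ for \emph{every} $s$-residual intersection $K$
(Theorem~\ref{isolated}). For the ideal of a smooth variety $X\subset\PP^N$
there is an exact formula. If $R$ is the coordinate ring of an $s$-residual
intersection by forms of degrees $d_i$, and $\sigma=\sum d_i-N-1$, then the
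intermediate local cohomology of $R$ vanishes in degrees above $\sigma$, and
$$
H^{\dim R-1-m}_\mm(R)_\sigma\ \cong\
\bigl(H^m_{\rm prim}(X)/F^{s-g+1}\bigr)^*
$$
for $1\le m\le\dim R-2$ (Theorem~\ref{smooth}). Under an additional hypothesis,
which holds for Segre products, the obstruction is the only one, and it
determines the depth.

The proof of the main theorem rests on the following idea. By Saito's theory,
$\RG_I(S)$ is represented by a strictly filtered complex on which the elements
of $I$ lower the filtration. The Koszul complex of $a_1,\dots,a_s$ with
coefficients in it therefore has a subcomplex made of finitely generated
modules, much like the Skoda complexes of multiplier ideals
\cite[Section 9.6]{L} or the complexes of \cite{Ha}. This subcomplex maps to
$S/K$. We show that the first Hodge piece that lies in the wrong place survives
in the local cohomology of $S/K$. On the other hand, the Hartshorne-Lichtenbaum
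theorem makes its support so small that it must die there if $S/K$ has enough
depth. The fraction $1/3$ then comes from Hodge symmetry.

Several inputs are due to others. The Hodge filtration on local cohomology was
studied by Musta\c t\u a and Popa \cite{MP}, whose results relate its lowest
piece to the depth of $S/I$. The use of weights and Hodge symmetry in
Lemma~\ref{weights} follows Park and Popa \cite{PP} and Burke \cite{Bu}. The
relation between thickenings and primitive cohomology in
Proposition~\ref{ogus} goes back to Ogus \cite{O}. As far as we know, these
ideas have not been connected with residual intersections before. (The recent
paper \cite{BPW} concerns a different question, the cohomological dimension of
$K$ itself.)

In Section~\ref{topology} we read the main theorem in the other direction. It
gives a Barth-Lefschetz theorem, independent of the codimension, for schemes
with good residual intersections, and a result on their local Picard groups.

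\subsection*{Note on the hypotheses}
We work over $\CC$, and prove nothing in positive characteristic. In general
our conditions are necessary and not sufficient; see Remark~\ref{veronese}.
Mixed Hodge modules enter only through Proposition~\ref{known} and
Lemma~\ref{weights}. Section~\ref{projective} uses only classical Hodge theory.

\section{Depths of Residual Intersections of Arbitrary Ideals}\label{local}

In this section $S$ is the local ring of a smooth complex variety $M$ at a
point $x$, which need not be closed. Write $\mm$ for its maximal ideal and $d$
for its dimension. We fix an ideal $I\subset\mm$, let $h$ be the largest
codimension of a minimal prime of $I$, and assume that $0<h<d$. Each $H^j_I(S)$
has a Hodge filtration
$$
0=F_{-1}H^j_I(S)\subset F_0H^j_I(S)\subset F_1H^j_I(S)\subset\cdots,
$$
an exhaustive filtration by finitely generated submodules that depends only on
$\sqrt I$. We index it as in \cite{MP}, so that if $S/I$ is regular then
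$F_kH^h_I(S)$ is the submodule annihilated by $I^{k+1}$.

By an \emph{$s$-residual ring} of $I$ we mean a ring $S/K$ such that
$$
J:I\ \subset\ K\ \subset\ J:I^\infty\qquad\hbox{and}\qquad\codim K\ge s
$$
for some $J=(a_1,\dots,a_s)\subset I$. This includes all residual
intersections, geometric or not. It also includes $S/(J:I^\infty)$ for general
$a_i$, so $s$-residual rings exist for every $I$ and $s$. We allow the zero
ring, and count it as Cohen-Macaulay.

\begin{theorem}\label{third}
Suppose that $H^j_I(S)\neq0$ for some $j>h+(d-h-1)/3$.
\begin{enumerate}[$($a$)$]
\item For some $s$ with $h\le s\le j-1$, no $s$-residual ring of $I$ satisfies
$S_2$.
\item For some $s$ with $h\le s\le h+(d-j-1)/2$, no $s$-residual ring of $I$ is
Cohen-Macaulay.
\end{enumerate}
\end{theorem}

This will follow from a more precise statement.

\begin{theorem}\label{filtered}
Let $s\ge h$ and $r\ge2$. Suppose that for each $i$ with $h\le i\le s$ there is
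an $i$-residual ring of $I$ that satisfies Serre's condition $S_r$. Then
$$
F_kH^j_I(S)=0\qquad\hbox{for }\ 0\le k\le s-h\ \hbox{ and }\ h+k<j<s+r.
$$
\end{theorem}

The residual rings for the various $i$ need not be related to each other. Under
a hypothesis on the punctured spectrum we can treat one $s$ at a time.

\begin{theorem}\label{isolated}
Suppose that $H^j_I(S)$ is supported at $\mm$ for all $j>h$, as is the case
when $I$ is a complete intersection on the punctured spectrum. Let $R$ be any
$s$-residual ring of $I$, with $s\ge h$.
\begin{enumerate}[$($a$)$]
\item For each $b\ge1$ there is a map $H^b_\mm(R)\to H^{s+b}_I(S)$ whose image
contains the socle of $F_{s-h}H^{s+b}_I(S)$.
\item If $H^j_I(S)\ne0$ and $h+\lfloor(d-j-1)/2\rfloor\le s<j$, then
$H^{j-s}_\mm(R)\neq0$. In particular
$$
\depth R\le j-s<d-s=\dim R .
$$
\end{enumerate}
\end{theorem}

\begin{question}
Without the hypothesis of Theorem~\ref{isolated}, does a single Cohen-Macaulay
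$s$-residual ring force $F_{s-h}H^j_I(S)=0$ for all $j>s$?
\end{question}

\begin{remark}
The bounds on $s$ and on the depth are attained. Let $I$ be the ideal of
$2\times2$ minors of a generic $2\times n$ matrix, $n\ge4$. Here $d=2n$,
$h=n-1$, and $\cd I=2n-3$ by \cite{BS}. Theorem~\ref{third} says that $S_2$
must fail for some $s\le 2n-4$, and the Cohen-Macaulay property for some
$s\le n$. Theorem~\ref{isolated} gives $\depth R\le 2n-3-s$ for
$n\le s\le2n-4$. By \cite[Theorem 1.1]{EU} none of these three bounds can be
lowered. They hold for every ideal with the same radical as $I$.

More generally, let $I$ be the ideal of $t\times t$ minors of a generic
$a\times b$ matrix, $2\le t\le a\le b$. Localizing at the ideal of minors of
size $t-1$ produces the $2\times 2$ minors of a generic matrix with
$d=(a-t+2)(b-t+2)$ entries, for which $H^{d-3}_I(S)\ne0$ by \cite{BS}. Thus no
$s$-residual ring of $I$ is Cohen-Macaulay when $\codim I<s\le d-4$.
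\end{remark}

We now collect the known results that the proofs require. Let $X\subset M$ be
the closure of $V(I)$. We shrink $M$ around $x$ whenever it is convenient. By a
\emph{Hodge module} we mean a mixed Hodge module on $M$, regarded as a filtered
left $\mathcal D$-module, and we use the same letter for its stalk at $x$.

\begin{proposition}\label{known}
With notation as above:
\begin{enumerate}[$($a$)$]
\item There is a bounded complex $\cM$ of Hodge modules supported on $X$ whose
stalk is isomorphic to $\RG_I(S)$ in the derived category of $S$-modules, and
which induces the Hodge filtration on the $H^j_I(S)$. Its cohomology module
$\cH^j$ has weights $\ge\dim M+j$.
\item On Hodge modules $P$ supported on $X$, the functor $P\mapsto F_kP$ is
exact, the $S$-module $F_kP$ is finitely generated, and
$I\cdot F_kP\subset F_{k-1}P$.
\item Let $Z\subset X$ be a smooth closed subvariety. A bounded complex of
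Hodge modules supported on $X$, whose cohomology is supported on $Z$, is
isomorphic in the derived category of such modules to a complex whose terms
are supported on $Z$. On Hodge modules supported on $Z$, the functor
$P\mapsto 0:_{F_kP}\cI_Z$ is exact.
\item If $j>h$ then every prime in the support of $H^j_I(S)$ has codimension
at least $j+1$.
\end{enumerate}
\end{proposition}

\begin{proof}
In (a) take a complex representing $\iota_*\iota^!\QQ^H_M[\dim M]$, where
$\iota:X\to M$ is the inclusion; see \cite[(4.2.10) and 4.4]{S2} and
\cite{MP}. The functors $\iota^!$ and $\iota_*$ do not lower weights
\cite[(4.5.2)]{S2}. In (b), exactness is the strictness of morphisms of Hodge
modules, and the inclusion is \cite[Lemme 3.2.6]{S1}. The first statement of
(c) is \cite[(4.2.10)]{S2}. For the second, $P$ is the direct image of a mixed
Hodge module $P_0$ on $Z$, and $0:_{F_kP}\cI_Z$ is, locally and up to a fixed
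shift of index, the Hodge filtration of $P_0$.

For (d), a prime $\pp$ in the support has codimension at least $j$. If equality
held, then the Hartshorne-Lichtenbaum theorem \cite[Theorem 3.1]{H2} would show
that $\pp$ is a minimal prime of $I$, contradicting $j>h$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{third}, \ref{filtered} and \ref{isolated}]
Set
$$
T(p,b)=F_{p-h}H^{p+b}_I(S)=H^{p+b}(F_{p-h}\cM),
$$
where the second equality comes from Proposition~\ref{known}(b). These modules
are finitely generated and annihilated by a power of $I$, and
\begin{equation}\label{mono}
T(p,b)=0\ \hbox{ for }p<h,\qquad\qquad T(p,b+1)\subset T(p+1,b).
\end{equation}

Let $R=S/K$ be an $s$-residual ring with $s\ge h$, defined using
$J=(a_1,\dots,a_s)$. Let $\KK$ be the Koszul complex of the $a_i$, with
$\Lambda^p=\bigwedge^pS^s$ in cohomological degree $-p$. Since the $a_i$ lower
the filtration of $\cM$,
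$$
\LL=\bigoplus_{p=0}^s\Lambda^p\otimes F_{p-h}\cM
$$
is a subcomplex of $\KK\otimes\cM\cong\RG_I(\KK)$. In the derived category we
have maps
$$
\phi:\LL\to\RG_I(\KK)\to\RG_I(R)\qquad\hbox{and}\qquad
\psi:\LL\to\RG_I(\KK)\to\KK\to R.
$$
They correspond to each other under the isomorphism
\begin{equation}\label{adj}
\Hom(C,\RG_I(R))\cong\Hom(C,R),
\end{equation}
which holds for every complex $C$ with $I$-torsion cohomology.

Write $\LL_{\le q}$ for the subcomplex of $\LL$ formed by the summands with
$p\le q$. The module $H^b(\LL_{\le q})$ has a finite filtration whose factors
are subquotients of the modules $\Lambda^p\otimes T(p,b)$ with $p\le q$. We
express this by saying that it is \emph{built from} these $T(p,b)$. Projection
to the last summand gives an exact sequence
\begin{equation}\label{edge}
H^b(\LL_{\le s-1})\longrightarrow H^b(\LL)\xrightarrow{\ \epsilon\ }T(s,b)
\longrightarrow H^{b+1}(\LL_{\le s-1}).
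\end{equation}
We first establish two general facts.

\begin{enumerate}[(A)]
\item For $b\ge1$ there is a map $\rho:H^b_I(R)\to H^{s+b}_I(S)$ such that
$\epsilon=\rho\circ H^b(\phi)$.
\item If $T(p,1)=0$ for all $p<s$, then $H^0(\psi)=0$. The same is true if
these modules have finite length and $H^0_\mm(R)=0$.
\end{enumerate}

To prove (A), note that at a prime not containing $I$ the ideals $J$ and $K$
agree and have codimension at least $s$. Hence $\KK\to R$ is a
quasi-isomorphism there. It is also surjective on $H^0$, so its fiber has
$I$-torsion cohomology, lying in degrees $\le0$. The functor $\RG_I$ does not
change such a complex. It follows that $H^b(\KK\otimes\cM)\to H^b_I(R)$ is an
isomorphism for $b\ge1$. Let $\rho$ be its inverse, followed by the map induced
by the projection $\KK\to\Lambda^s[s]$.

For (B), multiplication by an element of $I$ takes $\LL$ into the subcomplex
$\LL^-=\bigoplus_p\Lambda^p\otimes F_{p-h-1}\cM$. The module $H^0(\LL^-)$ is
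built from the modules $F_{p-h-1}H^p_I(S)=T(p-1,1)$ with $p\le s$. If they
vanish, then $I\cdot H^0(\LL)=0$. The image of $H^0(\LL)$ in $H^0(\KK)=S/J$
then lies in $(J:I)/J$, which maps to zero in $R$. If they only have finite
length, the same argument shows that the image of $H^0(\psi)$ is annihilated by
a power of $\mm$.

\bigbreak
We now prove Theorem~\ref{filtered}. It suffices to show that
\begin{equation}\label{goal}
T(p,b)=0\qquad\hbox{for } p\le s\hbox{ and }1\le b<r.
\end{equation}
Indeed, given $k$ and $j$ as in the theorem, put $p=\min\{s,j-1\}$. Then
$1\le j-p<r$ and $k\le p-h$, so $F_kH^j_I(S)\subset T(p,j-p)$.

We prove \eqref{goal} by induction on $s$, and for fixed $s$ by induction on
$b$. By \eqref{mono} and the induction hypotheses we may assume that
\begin{equation}\label{ind}
T(p,c)=0\ \hbox{ for }p<s,\ 1\le c<r,\qquad\quad
T(s,c)=0\ \hbox{ for }1\le c<b,
\end{equation}
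and we must show that $T(s,b)=0$. Choose $R$ satisfying $S_r$.

If $J:I^\infty=S$ then $\sqrt I=\sqrt J$, so $H^{s+b}_I(S)=0$ and we are done.
Otherwise $J$ has a minimal prime that does not contain $I$. This prime
contains $K$ and has codimension at most $s$, so $\codim K=s$. A catenary local
ring satisfying $S_2$ is equidimensional \cite{H1}, and therefore
\begin{equation}\label{serre}
\depth R_\pp\ge\min\{r,\ \codim\pp-s\}\qquad\hbox{for all }\pp\supset K.
\end{equation}

We claim that the image of $\epsilon$ is $0:_{T(s,b)}J$. For $p\le s-2$ we have
$T(p,b+1)\subset T(p+1,b)=0$ by \eqref{mono} and \eqref{ind}. Thus
$H^{b+1}(\LL_{\le s-2})=0$, and $H^{b+1}(\LL_{\le s-1})$ embeds in
$\Lambda^{s-1}\otimes T(s-1,b+1)$. Under this embedding the last map of
\eqref{edge} sends $\xi$ to $(\pm a_1\xi,\dots,\pm a_s\xi)$, which proves the
claim. Since $T(s,b)$ is annihilated by a power of $J$, it is now enough to
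show that $\epsilon=0$. By (A) this will follow if $H^b(\phi)=0$.

Set $N=H^b(\LL)$. By \eqref{ind} we have $H^c(\LL)=0$ for $1\le c<b$, so there
is an exact triangle
$$
\tau_{\le0}\LL\longrightarrow\tau_{\le b}\LL\longrightarrow N[-b].
$$
By \eqref{ind} and \eqref{edge}, $N$ is a submodule of $T(s,b)$. It is
therefore finitely generated, and by Proposition~\ref{known}(d) its support has
codimension at least $s+b+1$. As $b<r$, the inequality \eqref{serre} gives
$\depth R_\pp\ge b+1$ for all $\pp$ in this support. Hence
$$
\Hom(N[-b],R)=\Ext^b_S(N,R)=0 .
$$
On the other hand $\Hom(\tau_{\le0}\LL,R)=\Hom_S(H^0(\LL),R)$, so (B) shows
that $\psi$ vanishes on $\tau_{\le0}\LL$. Together these imply that $\psi$
vanishes on $\tau_{\le b}\LL$. By \eqref{adj} so does $\phi$, and thus
$H^b(\phi)=0$. This completes the induction, and the proof of
Theorem~\ref{filtered}.

\bigbreak
Next we prove Theorem~\ref{third}. Its hypothesis gives $j>h$, so $j\le d-1$ by
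Proposition~\ref{known}(d). Put $k=\lfloor(d-j-1)/2\rfloor$. The hypothesis can
be rewritten as $j-h>(d-j-1)/2$, so $h+k<j$. By Lemma~\ref{weights} below,
$F_kH^j_I(S)\ne0$. If (a) were false, this would contradict
Theorem~\ref{filtered} with $s=j-1$ and $r=2$. If (b) were false, it would
contradict Theorem~\ref{filtered} with $s=h+k$ and $r$ large.

\bigbreak
Finally we prove Theorem~\ref{isolated}. Factoring out $H^0_\mm(R)$ gives
another $s$-residual ring with the same higher local cohomology, so we may
assume that $H^0_\mm(R)=0$. By hypothesis and \eqref{mono}, $T(p,c)$ has finite
length for all $p$ and all $c\ge1$. Thus $\tau_{\ge1}\LL$ has cohomology of
finite length, and by (B) the map $\psi$ factors through $\tau_{\ge1}\LL$. It
therefore factors through $\RG_\mm(R)$, and by \eqref{adj} so does $\phi$.
Using (A) we conclude that the image of
$$
H^b_\mm(R)\longrightarrow H^b_I(R)\xrightarrow{\ \rho\ }H^{s+b}_I(S)
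$$
contains the image of $\epsilon$. For part (a) it remains to show that the
image of $\epsilon$ contains the socle of $T(s,b)$.

The definitions of $\LL$ and $\epsilon$ make sense with $\cM$ replaced by any
bounded complex $\cN$ of Hodge modules supported on $X$; call the result
$\LL(\cN)$. By Proposition~\ref{known}(b) this construction is exact and
preserves quasi-isomorphisms. The module $H^{b+1}(\LL(\tau_{\le h}\cM))$ is
built from the $T(p,b+1)$ with $p+b+1\le h$, and these are zero by
\eqref{mono}. Hence $H^b(\LL)\to H^b(\LL(\tau_{>h}\cM))$ is surjective, and we
may replace $\cM$ by $\tau_{>h}\cM$.

Let $Z$ be the closure of $x$. After shrinking $M$ we may assume that $Z$ is
smooth and that the cohomology of $\tau_{>h}\cM$ is supported on $Z$. By
Proposition~\ref{known}(c) we may replace $\tau_{>h}\cM$ by a complex $\cN$
whose terms are supported on $Z$. Since $J\subset\mm$,
$$
\Lambda^s\otimes(0:_{F_{s-h}\cN}\mm)
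$$
is a subcomplex of $\LL(\cN)$. By the exactness in Proposition~\ref{known}(c),
the map $\epsilon$ takes its $b$-th cohomology onto the socle of $T(s,b)$. This
proves (a).

In (b), Lemma~\ref{weights} shows that $F_{s-h}H^j_I(S)\neq0$. This module has
finite length, hence a nonzero socle, and (a) gives $H^{j-s}_\mm(R)\ne0$. As in
the proof of Theorem~\ref{filtered}, the nonvanishing of $H^j_I(S)$ with $j>s$
implies $\codim K=s$. Also $j<d$ by Proposition~\ref{known}(d). This finishes
the proof of all three theorems.
\end{proof}

The lemma used above is a variant of results in \cite{PP} and \cite{Bu}. We
give a direct proof, which does not require $X$ to be equidimensional.

\begin{lemma}\label{weights}
If $j>h$ and $H^j_I(S)\ne0$, then $F_kH^j_I(S)\ne0$ for
$k=\lfloor(d-j-1)/2\rfloor$.
\end{lemma}

\begin{proof}
Put $e=\dim M$. After shrinking $M$, the support of every composition factor
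of the Hodge module $\cH^j$ contains $x$. Let $P\subset\cH^j$ be a simple
subobject. It is pure of some weight $w\ge e+j$, and its support is an
irreducible variety $Z$ of dimension $z\ge e-d$. Let $\pp\subset S$ be the
prime of $Z$.

We claim that $w>e+j$. If not, then $P[-j]$ is pure of weight $e$, while
$\tau_{<j}\cM$ has weights $\ge e$. By \cite[(4.5.3)]{S2},
$$
\Hom\bigl(P[-j],(\tau_{<j}\cM)[1]\bigr)=0
$$
in the derived category of Hodge modules. So the inclusion $P\subset\cH^j$
lifts to a map $P[-j]\to\cM$. Localize at $\pp$. Since $P_\pp$ is
$\pp$-torsion, this map factors through $\RG_\pp(\cM_\pp)=\RG_\pp(S_\pp)$,
whose only cohomology is in degree $\codim\pp$. The map is nonzero on $H^j$, so
$j=\codim\pp$. This contradicts Proposition~\ref{known}(d).

On a dense smooth open subset of $Z$, the module $P$ comes from a variation of
Hodge structure $\mathcal V$ of weight $w-z$. By Hodge symmetry
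$F^p\mathcal V\ne0$ for some $p\ge(w-z)/2$. Direct image from $Z$ to $M$ shifts
the filtration of a left module by the codimension, so $F_{e-z-p}P$ is nonzero
at the generic point of $Z$. Being coherent, it is nonzero at $x$. Finally
$$
e-z-p\ \le\ e-z-\frac{e+j+1-z}{2}\ =\ \frac{e-z-j-1}{2}\ \le\ \frac{d-j-1}{2}.
\qedhere
$$
\end{proof}

\section{The residual intersections of a smooth variety}\label{projective}

For a smooth projective variety the obstruction of Theorem~\ref{isolated} can
be computed exactly. In this section $S=\CC[x_0,\dots,x_N]$, with homogeneous
maximal ideal $\mm$, and $I$ is the ideal of a smooth connected variety
$X\subset\PP^N$ of dimension $n\ge1$ and codimension $g\ge2$. Write $\cI$ for
its ideal sheaf and $\eta\in H^2(X,\CC)$ for the hyperplane class. For
$1\le m<n$ let
$$
P^m=H^m(X,\CC)/\eta H^{m-2}(X,\CC)=\bigoplus_{p+q=m}P^{p,q}
$$
be the primitive cohomology, and set $P^0=0$. We abbreviate
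$P^m/F^{k+1}=\bigoplus_{p\le k}P^{p,m-p}$.

Let $J\subset I$ be generated by forms $a_1,\dots,a_s$ of degrees
$d_1,\dots,d_s\ge1$, where $g\le s\le N-1$. We assume only that
$\codim(J:I)\ge s$. Let $Y\subset\PP^N$ be the scheme defined by $J:I$, and let
$R$ be its homogeneous coordinate ring. Thus $R$ is $S/(J:I)$ modulo its
$\mm$-torsion. Set
$$
t=s-g,\qquad r=N+1-s=n+1-t,\qquad \sigma=\sum d_i-N-1 .
$$
If $Y$ is not empty then $\dim R=r$.

\begin{theorem}\label{smooth}
With notation as above, let $1\le i\le r-1$.
\begin{enumerate}[$($a$)$]
\item If $e<\min\{d_1,\dots,d_s\}$ then
$H^i_\mm(R)_{\sigma-e}\cong\bigl(H^{r-i}_\mm(S/I^{t+1})_e\bigr)^*$.
\item $H^i_\mm(R)$ is zero in degrees greater than $\sigma$, and
$$
H^i_\mm(R)_\sigma\cong\bigl(P^{\,r-1-i}/F^{t+1}\bigr)^* .
$$
In particular, if $P^{p,q}\ne0$ and $2p+q<n$, then $R$ is never Cohen-Macaulay
for $s=g+p$.
\item Suppose that the maps $\Ext^j_S(S/I^{(k)},S)\to H^j_I(S)$ are injective
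for all $j$ and $k$. If $P^{p,q}=0$ whenever $p\le t$ and $2p+q<n$, then $R$ is
Cohen-Macaulay. If the largest $m<n$ with $P^m/F^{t+1}\ne0$ satisfies $m<n-t$,
then
$$
\depth R=\dim R-1-m .
$$
\end{enumerate}
\end{theorem}

For $s=g$, part (a) is a case of the classical duality between the deficiency
modules of linked schemes. Part (b) applies to every embedding of $X$. For
example, if $b_2(X)\ge2$ and $g<s\le N-3$, then always
$\depth R\le\dim R-3$. Under the hypothesis of (c), parts (b) and (c) together
show that all the rings $R$ are Cohen-Macaulay if and only if $P^{p,q}=0$
whenever $2p+q<n$.

\begin{corollary}\label{segre}
Let $I$ be the ideal of $2\times2$ minors of a generic $a\times b$ matrix,
where $2\le a\le b$. Let $t=s-g\ge1$ and $u=\min\{t,a-1\}$. If
$t+2u\le a+b-3$, then for every $s$-residual intersection
$$
\depth R=\dim R-1-2u .
$$
\end{corollary}

For $a=2$ the condition reads $b\le s\le 2b-4$, and the depth is $2b-3-s$, as
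in \cite[Theorem 1.1]{EU}.

\begin{proof}[Proof of Corollary~\ref{segre}]
The hypothesis of Theorem~\ref{smooth}(c) holds by Raicu's theorem on
injectivity of maps of Ext modules \cite{R}, which says that each map
$\Ext^j_S(S/I^{(k)},S)\to\Ext^j_S(S/I^{(k+1)},S)$ is injective. Here
$X=\PP^{a-1}\times\PP^{b-1}$ and $n=a+b-2$. In degrees below $n$, the primitive
cohomology of $X$ consists of one class of type $(p,p)$ for each $p$ with
$1\le p\le a-1$ and $2p<n$. Thus $m=2u$, and $m<n-t$ by assumption.
\end{proof}

To prove the theorem we need the cohomology of the powers of $\cI$ in
nonpositive degrees. The next statement is essentially in the literature; see
\cite{O}, and \cite{BBLSZ} for the vanishing. We include a proof of the form
that we use.

\begin{proposition}\label{ogus}
Let $k\ge0$ and $0\le m<n$. Then $H^{m+1}(\PP^N,\cI^{k+1}(e))$ is zero for
$e<0$, and is isomorphic to $P^m/F^{k+1}$ for $e=0$.
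\end{proposition}

\begin{proof}
Let $\pi:C\to X$ be the punctured affine cone, and let $\cA^p$ be the part of
$\pi_*\Omega^p_C$ of degree $0$. The part of degree $e$ is then $\cA^p(e)$.
Contraction with the Euler field gives exact sequences
$$
0\to\Omega^p_X\to\cA^p\to\Omega^{p-1}_X\to0,
$$
whose connecting maps are multiplication by $\eta$, up to a nonzero scalar.
Suppose that $p+q<n$. By the Kodaira-Akizuki-Nakano theorem,
\begin{equation}\label{kan}
H^q(\cA^p(e))=0\qquad\hbox{for }e<0 .
\end{equation}
By the hard Lefschetz theorem $H^q(\Omega^p_X)\to H^q(\cA^p)$ is surjective,
and its target is $P^{p,q}$ if $p+q>0$.

Let $V$ be the vector space spanned by new variables $\xi_0,\dots,\xi_N$ of
degree $1$. On $C$ consider the complex $G$ with
$$
G^p=\Omega^p_C\otimes\CC[\xi]/(\xi)^{k+1-p}\quad(0\le p\le k),\qquad
\nabla=d-\sum_i dx_i\wedge\frac{\partial}{\partial\xi_i}.
$$
Taylor expansion $f\mapsto f(x+\xi)$ maps the structure sheaf of the thickening
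of $C$ defined by $I^{k+1}$ to the kernel of $\nabla$ on $G^0$. This is a
resolution. To see it, filter the thickening by the powers of $I$, and filter
$G$ by $p+\deg_\xi$. The graded pieces are the complexes
$$
0\to\Sym^j(I/I^2)\to\cO_C\otimes\Sym^jV\to\Omega^1_C\otimes\Sym^{j-1}V
\to\cdots\to\Omega^j_C\to0
$$
associated with the locally split sequence
$0\to I/I^2\to\cO_C\otimes V\to\Omega^1_C\to0$, and these are exact in
characteristic $0$.

Now push forward to $X$ and take the part of degree $e$. We obtain a resolution
of $(\cO/\cI^{k+1})(e)$ with terms
$\bigoplus_{j\le k-p}\cA^p(e-j)\otimes\Sym^jV$. For $e<0$ it follows from
\eqref{kan} that $H^m((\cO/\cI^{k+1})(e))=0$. For $e=0$ the summands with $j=0$
form a subcomplex $\cA^{\le k}=(\cA^0\to\cdots\to\cA^k)$. By \eqref{kan} the
quotient has no hypercohomology in degrees below $n$, so
$$
H^m(\cO/\cI^{k+1})\cong\HH^m(\cA^{\le k}).
$$

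Compare the spectral sequences of the complexes
$\Omega^{\le k}_X\subset\cA^{\le k}$. The first degenerates at $E_1$, and it
surjects onto the second in total degrees below $n$. Hence the second also
degenerates in those degrees, and
$$
H^m(X,\CC)/F^{k+1}\longrightarrow\HH^m(\cA^{\le k})
$$
is surjective. For $m>0$ its target has the same dimension as $P^m/F^{k+1}$.
The map from $H^m(X,\CC)$ factors through $\HH^m(\cA^\bullet)$, a direct
summand of $H^m(C,\CC)$. Since $\pi^*\eta=0$, it kills $\eta H^{m-2}(X,\CC)$.
Thus $H^m(\cO/\cI^{k+1})$ is $P^m/F^{k+1}$ for $m>0$, and $\CC$ for $m=0$. The
proposition follows from the sequence
$0\to\cI^{k+1}\to\cO\to\cO/\cI^{k+1}\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{smooth}]
Let $\cE=\bigoplus\cO(-d_i)$ and let $\cJ$ be the sheaf of $J$. With the
convention $\cI^k=\cO$ for $k\le0$, the Koszul complex of the $a_i$ has a
subcomplex $\cC$ with terms
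$$
\cC_p=\textstyle\bigwedge^p\cE\otimes\cI^{t+1-p}\qquad(0\le p\le s).
$$
Let $\cC'$ be the subcomplex of $\cC$ formed by the terms with $p<s$. We claim
that
\begin{equation}\label{dual}
\mathbf R\mathcal Hom(\cC',\cO)\cong\cI_Y\bigl(\textstyle\sum d_i\bigr)[1-s].
\end{equation}

We first check that $\cC$ is exact away from $Y$. This is clear outside
$X\cup Y$. At a point of $X\setminus Y$ we have $\cJ=\cI$, so after a local
change of basis $a_1,\dots,a_g$ is a regular sequence generating $\cI$ and the
other $a_i$ are zero. Then $\cC$ is a direct sum of shifts of the complexes
$D^k=(\bigwedge^p\cO^g\otimes\cI^{k-p})_p$ with $1\le k\le t+1$. The complex
$D^0$ resolves $D^0/D^1=\cO/\cI$, so $D^1$ is exact. For $k\ge1$ the quotient
$D^k/D^{k+1}$ is a strand of positive degree in the Koszul complex of the
variables of the polynomial ring $\bigoplus\cI^j/\cI^{j+1}$, so it is exact.
Thus $D^k$ is exact for all $k\ge1$.

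The powers of $\cI$ locally have projective dimension at most $g-1$. Therefore
$\cC'$ and $\cC$ are locally quasi-isomorphic to free complexes of lengths
$s-1$ and $s$ respectively. Since $\codim Y\ge s$, the acyclicity lemma shows
that $\cC$ resolves $\cW=\cI^{t+1}/\cJ\cI^t$, which is thus perfect of
codimension $s$ at each point of its support. Dualizing
$0\to\cC'\to\cC\to\bigwedge^s\cE[s]\to0$, we find that $\sExt^j(\cC',\cO)=0$
for $j\ne s-1$, and that there is an exact sequence
$$
0\to\sExt^{s-1}(\cC',\cO)\to\cO\bigl(\textstyle\sum d_i\bigr)
\to\sExt^s(\cW,\cO)\to0 .
$$
A perfect module and its dual have the same annihilator, so for \eqref{dual} it
remains to see that $\ann\cW=\cI_Y$. This is clear away from $X\cap Y$. At a
point of $X\cap Y$ the ideal $\cI$ is a complete intersection, and
\cite[Theorem 2.9]{U} says that $Y$ is Cohen-Macaulay there, with canonical
module $\cW$. The canonical module is faithful, and the claim follows.

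Since $H^i_\mm(R)_\nu=H^i(\cI_Y(\nu))$, Serre duality and \eqref{dual} give
\begin{equation}\label{key}
\bigl(H^i_\mm(R)_{\sigma-e}\bigr)^*\cong\HH^{r-i}(\cC'(e))
\qquad\hbox{for all }e .
\end{equation}
The group $H^q(\cC_p(e))$ contributes to hypercohomology in degree $q-p$.

Suppose that $e<\min d_i$. For $p\ge1$ the sheaf $\cC_p(e)$ is a sum of
negative twists of $\cI^{t+1-p}$. If $1\le p\le t$, then by
Proposition~\ref{ogus} it has no cohomology in degrees $q\le n$, so it
contributes only in degrees $\ge n+1-t=r$. If $t<p<s$, it has no cohomology in
degrees $q<N$, so it contributes only in degrees $\ge N-s+1=r$. Hence
$$
\HH^{r-i}(\cC'(e))\cong H^{r-i}(\cI^{t+1}(e))\cong H^{r-i}_\mm(S/I^{t+1})_e .
$$
This proves (a). The formulas in (b) follow from the cases $e\le0$ and
Proposition~\ref{ogus}. For the last sentence of (b) take $t=p$ and
$i=n-2p-q$.

For (c), we first show that if $1\le q\le n$ and $H^q(\cI^{k}(e))\neq0$ for
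some $e$, then $H^q(\cI^k)\neq0$. Put $j=N+1-q$. By local duality
$H^q(\cI^k(e))$ is dual to the part of $\Ext^j_S(S/I^{(k)},S)$ of degree
$-e-N-1$, and by hypothesis this Ext module embeds in $H^j_I(S)$. Since $j>g$,
the module $H^j_I(S)$ is $\mm$-torsion. The Euler operator
$\sum x_i\partial_i=\sum\partial_ix_i-N-1$ acts on it as multiplication by the
degree, so its socle lies in degree $-N-1$. Every nonzero graded submodule is
therefore nonzero in that degree, as required.

Now suppose that $H^i_\mm(R)\ne0$. By \eqref{key}, $H^{r-i+p}(\cC_p(e))\neq0$
for some $e$ and some $p<s$. As $1\le r-i+p\le N-1$, the sheaf $\cC_p$ is not a
sum of line bundles, so $p\le t$. Put $k=t-p$. The previous paragraph and
Proposition~\ref{ogus} show that $P^{\,n-k-i}/F^{k+1}\ne0$. In other words
$$
P^{p',q'}\ne0\qquad\hbox{for some }p'\le k\le t\hbox{ with }p'+q'=n-k-i .
$$
Here $2p'+q'\le n-i<n$, which proves the first assertion of (c). In the
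situation of the second we have $p'+q'\le m$, so $i\ge n-t-m=r-1-m$. On the
other hand $r-1-m\ge1$, and $H^{r-1-m}_\mm(R)\neq0$ by (b). Since
$H^0_\mm(R)=0$, this proves (c).
\end{proof}

\begin{remark}\label{veronese}
Some hypothesis is needed in (c). The quadratic Veronese embedding of $\PP^n$
has no primitive cohomology. However, the conormal sequence gives
$$
0\ne H^0(\Omega^1_X(1))\subset H^1((\cI/\cI^2)(1))\cong H^2(\cI^2(1)).
$$
By part (a) with $e=1$, the ring $R$ is never Cohen-Macaulay for $s=g+1$ when
$n\ge3$.
\end{remark}

\section{The topology and Picard group of $S/I$}\label{topology}

We close with some consequences for ideals whose residual intersections are
well behaved. In the first corollary the notation is that of
Section~\ref{local}. Recall that $I$ satisfies $G_\infty$ if $I_\pp$ can be
generated by $\codim\pp$ elements for every prime $\pp\supset I$.

\begin{corollary}\label{cd}
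If $I$ has an $s$-residual ring satisfying $S_2$ for each $s$ with
$h\le s\le d-2$, then
$$
\cd I\le h+\frac{d-h-1}{3}.
$$
This applies if $I$ satisfies $G_\infty$ and is strongly Cohen-Macaulay, or
more generally has sliding depth.
\end{corollary}

\begin{proof}
Since $\cd I\le d-1$, the bound follows from Theorem~\ref{third}(a). Under
$G_\infty$ there are geometric $s$-residual intersections for all $s<d$
\cite{AN}, and if $I$ has sliding depth they are Cohen-Macaulay
\cite[Theorem 3.3]{HVV}.
\end{proof}

The ideal of minors of a generic $2\times3$ matrix and the ideal of $4\times4$
Pfaffians of a generic $5\times5$ alternating matrix are strongly
Cohen-Macaulay and satisfy $G_\infty$. They have $(d,h,\cd I)=(6,2,3)$ and
$(10,3,5)$ respectively \cite{RWW}, so the bound is attained. We do not know
whether it is attained for arbitrarily large $d-h$.

\begin{corollary}
Let $X\subset\PP^N$ be a closed subscheme of pure dimension $n$, where
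$0<n<N$, with arbitrary singularities. If the homogeneous ideal of $X$,
localized at the irrelevant ideal, satisfies the hypothesis of
Corollary~\ref{cd}, then
$$
H^i(\PP^N,\QQ)\longrightarrow H^i(X,\QQ)
$$
is an isomorphism for $i<2n/3$.
\end{corollary}

\begin{proof}
Let $c$ be the cohomological dimension of the ideal, so that $N-c\ge2n/3$ by
Corollary~\ref{cd}. On $U=\PP^N\setminus X$ the sheaves $\cO(e)$, and hence all
coherent sheaves, have no cohomology in degrees $\ge c$. Algebraic de Rham
cohomology then shows that $H^m(U,\CC)=0$ for $m\ge N+c$. By Poincar\'e duality
$H^i(\PP^N,X;\QQ)=0$ for $i\le N-c$, and the result follows from the long exact
sequence of the pair.
\end{proof}

The varieties $\PP^1\times\PP^2\subset\PP^5$ and
$\mathbb G(2,5)\subset\PP^9$ show that the conclusion can fail for $i=2n/3$.

Grothendieck proved that the punctured spectrum of a complete intersection of
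dimension at least $4$ has trivial Picard group. In dimension at least $5$, one
Cohen-Macaulay residual intersection gives the same conclusion up to torsion.

\begin{corollary}
In the setting of Section~\ref{local}, suppose that $x$ is a closed point and
that $S/I$ is normal and Cohen-Macaulay, of codimension $g$ and dimension at
least $5$. If some $(g+1)$-residual ring of $I$ is Cohen-Macaulay, then every
line bundle on the punctured spectrum of $S/I$ has finite order. In particular,
if $S/I$ has an isolated singularity then its class group is torsion.
\end{corollary}

\begin{proof}
The links of $I$ are Cohen-Macaulay \cite{PS}, so Theorem~\ref{filtered}
applies with $s=g+1$. It gives $F_1H^j_I(S)=0$ for all $j>g+1$, and in
particular for $j\ge d-3$. For such $j$, Lemma~\ref{weights} now shows that
$H^j_I(S)=0$. Thus $\cd I\le d-4$. Dao and Takagi \cite[Theorem 2.9]{DT} proved
that when $\depth S/I\ge4$, this inequality holds if and only if the Picard
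group of the punctured spectrum of the completion of $S/I$ is torsion. That
group contains the one in the statement.
\end{proof}

The minors of a $2\times3$ matrix, with class group $\mathbb Z$, show that
dimension $4$ is not enough.

\end{document}
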